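\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}

\def\Diff{{\rm Diff}}
\def\R{{\mathbb R}}
\def\eps{\varepsilon}

\title[An elementary proof of contact $C^0$-rigidity]{Non-negative flows, Brouwer's theorem, and \\ $C^0$-rigidity of contact diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\thispagestyle{plain}

\begin{abstract}
We give a short and self-contained proof that a diffeomorphism which is a $C^0$-limit of contact diffeomorphisms is itself contact.
The theorem is deduced from one intersection property of flows with non-negative contact Hamiltonian.
That property is proved with finite dimensional calculus and Brouwer's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction and main result} \label{sec:intro}
Let $(M,\xi)$ be a contact manifold of dimension $2n+1$, cooriented by a contact form $\alpha$.
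We call a smooth diffeomorphism or embedding $\varphi$ contact if $\varphi^* \alpha = e^g \alpha$ for some function $g$, and write $\Diff(M,\xi)$ for the group of contact diffeomorphisms.

Being contact, like being symplectic, is a condition on first derivatives, and uniform convergence gives no control over these.
Eliashberg and Gromov showed that the symplectic condition passes to uniform limits all the same \cite{eliashberg87, gromov86}.
The first complete published proof of the contact counterpart is due to M\"uller and Spaeth, who followed ideas of Gromov and Eliashberg.
The aim of this note is to prove their theorem by elementary means.

\begin{thm}[$C^0$-rigidity of contact diffeomorphisms \cite{ms14}] \label{thm:rigidity}
Suppose that $\varphi_k \in \Diff(M,\xi)$ converge, uniformly on compact sets, to a diffeomorphism $\varphi$ of $M$.
Then $\varphi$ preserves $\xi$ together with its coorientation.
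In particular, $\Diff(M,\xi)$ is a $C^0$-closed subgroup of $\Diff(M)$.
\end{thm}

No assumption is made on compactness of $M$, on supports, or on conformal factors.

The earlier proofs all rest on substantial theorems.
The one in \cite{ms14} combines Gromov's maximality theorem, which depends on hard implicit function techniques \cite{gromov86}, with the computation of Eliashberg's contact shape \cite{eliashberg91}.
M\"uller \cite{mueller19} removed the maximality theorem and extended the result to embeddings, using shape invariants and Lagrangian rigidity results that come from holomorphic curves.
One can also argue through the $C^0$-rigidity of Legendrian submanifolds.
Dimitroglou Rizell and Sullivan derived it from the Thurston--Bennequin inequality in dimension three \cite{drs:knots}, and then proved it in all dimensions \cite{drs:loops}, with a strategy inspired by Stoki\'c \cite{stokic}.
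For cosphere bundles there is a proof by microlocal sheaf theory \cite{aikl}.

The closest of these works to ours is \cite{drs:loops}, which also exploits the fact that conjugation preserves the sign of a contact Hamiltonian.
There a positive loop is constructed for every closed non-Legendrian submanifold of dimension at most $n$, and this is played against the non-existence of such loops for the zero section of a $1$-jet space \cite{cfp, cn}.
We need no loops, and apply positivity directly to the derivative of $\varphi$.
Equip $\R^{2n+1} = \R^n \times \R^n \times \R$ with coordinates $(x,y,z)$ and the contact form $\alpha_0 = dz - y \cdot dx$, and consider the zero section and the upper half of the fiber over $x = 0$,
	\[ L = \{ y = 0, \ z = 0 \}, \qquad F = \{ x = 0, \ z \ge 0 \}. \]
These closed sets meet only at the origin.

\begin{pro}[Intersection property] \label{pro:intersection}
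Let $H \ge 0$ be a smooth compactly supported function on $\R^{2n+1}$, and let $\psi_H^t$ be its contact flow.
Then $\psi_H^t(L)$ meets $F$ for every $t \ge 0$.
\end{pro}

In section~\ref{sec:rigidity} we apply Proposition~\ref{pro:intersection} to the conjugates by $\varphi_k$ of a fixed flow, and let first $k \to \infty$ and then $t \to 0$.
The outcome is that $d\varphi$ maps the half-space $\{ \alpha > 0 \}$ into the half-space $\{ \alpha \ge 0 \}$, which proves Theorem~\ref{thm:rigidity}, coorientation included.
The proposition is proved in section~\ref{sec:action} by finding a critical point of an explicit function of finitely many variables, and section~\ref{sec:saddle} supplies that critical point.
Beyond calculus and ordinary differential equations, we use only Brouwer's fixed point theorem, Darboux's theorem, and the correspondence between contact vector fields and functions.

Some words on the origin of the ingredients are in order.
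We claim no novelty for the statement of Proposition~\ref{pro:intersection}.
Experts will recognize it as a consequence of the existence of generating functions \cite{chaperon95, chekanov} and of the monotonicity of their minimax values \cite{viterbo, bhupal, cfp, cn}.
The direct proof below is a variant of Chaperon's broken geodesics \cite{chaperon84}, with a discretization of Herglotz's variational principle (compare \cite{vbs}) in place of an exact generating function.
Lemma~\ref{lem:saddle} is a simple form of Rabinowitz's saddle point theorem \cite{rabinowitz}.
The conjugation invariant cone of non-negative contact Hamiltonians is the basis of the theory of Eliashberg and Polterovich \cite{ep}, and conjugated flows appear in \cite{ms:tcd} in connection with contact rigidity when the conformal factors converge.
What we add is the short passage from Proposition~\ref{pro:intersection} to Theorem~\ref{thm:rigidity}, and a proof of the proposition that requires none of the general theory.

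\section{A saddle point lemma} \label{sec:saddle}
All the topology in the proof is contained in the following lemma.

\begin{lem} \label{lem:saddle}
Let $S \colon \R^d \times \R^d \to \R$ be a smooth function with $|\nabla S| \ge 1$ outside a compact set.
Suppose there is a constant $C \ge 0$ such that
	\[ S(v,v) \ge 0 \quad \text{and} \quad S(v,-v) \le C \qquad \text{for all } v \in \R^d. \]
Then $S$ has a critical point at which $S \ge 0$.
\end{lem}

\begin{proof}
The vector field $- \nabla S / (1 + |\nabla S|^2)$ has length at most one.
Its flow $\eta^t$ therefore exists for all times, and moves each point by at most $|t|$.
Along this flow $S$ decreases at the rate $|\nabla S|^2 / (1 + |\nabla S|^2)$.

Suppose that the closed set $\{ S \ge 0 \}$ contains no critical point.
Since $|\nabla S| \ge 1$ outside a compact set, the rate of decrease is then bounded below on $\{ S \ge 0 \}$ by a constant $c > 0$.
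Fix $T > C / c$.
An orbit that starts in $\{ S \le C \}$ cannot remain in $\{ S \ge 0 \}$ until time $T$, and so
\begin{equation} \label{eq:negative}
	S (\eta^T (v,-v)) < 0 \qquad \text{for all } v \in \R^d.
\end{equation}
Let $\pi (v,y) = (v - y) / 2$.
The continuous map
	\[ v \mapsto v - \pi (\eta^T (v,-v)) = \pi \big( (v,-v) - \eta^T (v,-v) \big) \]
sends $\R^d$ into the closed ball of radius $T$ about the origin.
By Brouwer's theorem it has a fixed point $v$ in that ball.
Then $\pi (\eta^T (v,-v)) = 0$, which says that $\eta^T (v,-v)$ lies on the diagonal.
But $S \ge 0$ on the diagonal, in contradiction to (\ref{eq:negative}).
\end{proof}

\section{The discrete action} \label{sec:action}
For every smooth function $H$ on an open subset of $\R^{2n+1}$, there is exactly one contact vector field $X_H$ with $\alpha_0 (X_H) = H$, see \cite[Section~2.3]{geiges}.
With subscripts denoting partial derivatives, its $(x,y,z)$-components are
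\begin{equation} \label{eq:field}
	X_H = ( - H_y, \ H_x + H_z \, y, \ H - y \cdot H_y ).
\end{equation}
The contact flow $\psi_H^t$ is the flow of $X_H$.
We now write down a function whose critical points are approximate orbits that run from $L$ to $\{ x = 0 \}$, and whose value is the $z$-coordinate of the end point.

\begin{proof}[Proof of Proposition~\ref{pro:intersection}]
Replacing $H$ by $t H$, we may take $t = 1$.
Let $A = \max |H_z|$, choose an integer $N > 2 A$, and put $\eps = 1 / N$.

\emph{The function.}
The independent variables are $v = (v_1, \ldots, v_N)$ and $y = (y_1, \ldots, y_N)$ in $(\R^n)^N$.
For $0 \le j \le N$ put $x_j = - \sum_{i > j} v_i$, so that $x_N = 0$ and $x_j - x_{j-1} = v_j$.
Starting from $z_0 = 0$, define recursively for $1 \le j \le N$
\begin{equation} \label{eq:recursion}
	q_j = (x_{j-1}, y_j, z_{j-1}), \qquad z_j = z_{j-1} + y_j \cdot v_j + \eps H (q_j).
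\end{equation}
The discrete action is
	\[ S (v,y) = z_N = \sum_{j=1}^N y_j \cdot v_j + \eps \sum_{j=1}^N H (q_j). \]
Clearly $S (v,-v) \le \max H$, and $S (v,v) \ge 0$ because $H \ge 0$.

\emph{Its gradient.}
Put $\mu_j = 1 + \eps H_z (q_j)$ for $1 \le j \le N$, and $\lambda_j = \prod_{i > j} \mu_i$ for $0 \le j \le N$.
Thus $\lambda_N = 1$ and $\lambda_{j-1} = \lambda_j \mu_j$.
Since $\eps A < 1/2$, we have $e^{-2 \eps A} \le \mu_j \le e^{\eps A}$, and hence $e^{-2A} \le \lambda_j \le e^A$.
Differentiating (\ref{eq:recursion}) and multiplying by $\lambda_j$ gives
	\[ \lambda_j \, dz_j - \lambda_{j-1} \, dz_{j-1} = \lambda_j \Big( \big( v_j + \eps H_y (q_j) \big) \cdot dy_j + y_j \cdot dv_j + \eps H_x (q_j) \cdot dx_{j-1} \Big). \]
The left-hand sides add up to $dS$.
As $dx_{i-1} = - \sum_{j \ge i} dv_j$, we obtain
\begin{equation} \label{eq:gradient}
	\frac{\partial S}{\partial y_j} = \lambda_j \big( v_j + \eps H_y (q_j) \big), \qquad
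	\frac{\partial S}{\partial v_j} = \lambda_j y_j - \eps \sum_{i=1}^j \lambda_i H_x (q_i).
\end{equation}
These expressions differ from $\lambda_j v_j$ and $\lambda_j y_j$ by bounded functions, so $|\nabla S| \to \infty$ as $|(v,y)| \to \infty$.
By Lemma~\ref{lem:saddle}, $S$ has a critical point with $z_N \ge 0$.

\emph{The approximate orbit.}
Fix such a critical point, put $y_0 = 0$, and let $p_j = (x_j, y_j, z_j)$ for $0 \le j \le N$.
Then $p_0 \in L$ and $p_N \in F$.
The first formula in (\ref{eq:gradient}) gives $v_j = - \eps H_y (q_j)$.
The second gives $\lambda_j y_j - \lambda_{j-1} y_{j-1} = \eps \lambda_j H_x (q_j)$, that is, $y_j - \mu_j y_{j-1} = \eps H_x (q_j)$.
Add $\eps H_z (q_j) y_j$ to both sides of this last equation.
Together with (\ref{eq:field}) and (\ref{eq:recursion}), we arrive at
\begin{equation} \label{eq:euler}
	\big( x_j - x_{j-1}, \ \mu_j (y_j - y_{j-1}), \ z_j - z_{j-1} \big) = \eps X_H (q_j).
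\end{equation}

This is a version of Euler's method, and it converges for the usual reason.
In the following estimates the implied constants depend on $H$ alone.
The vector field $X_H$ is bounded and Lipschitz, and $\mu_j^{-1} = 1 + O (\eps)$.
Therefore (\ref{eq:euler}) shows first that $|q_j - p_{j-1}| = |y_j - y_{j-1}| = O (\eps)$, and then that
	\[ p_j = p_{j-1} + \eps X_H (p_{j-1}) + O (\eps^2) = \psi_H^\eps (p_{j-1}) + O (\eps^2). \]
The maps $\psi_H^s$ with $0 \le s \le 1$ have a common Lipschitz constant, so
	\[ p_N - \psi_H^1 (p_0) = \sum_{j=1}^N \Big( \psi_H^{1 - j \eps} (p_j) - \psi_H^{1 - j \eps} \big( \psi_H^\eps (p_{j-1}) \big) \Big) = O (\eps). \]
Moreover, $|p_0| = |v_1 + \ldots + v_N| \le \max |H_y|$.
As $N \to \infty$, a subsequence of the points $p_0$ thus converges to a point $p \in L$, and $\psi_H^1 (p) \in F$ because $F$ is closed.
\end{proof}

\section{$C^0$-rigidity of contact diffeomorphisms} \label{sec:rigidity}
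We first prove a local statement about embeddings.
The main theorem then follows by passing to Darboux charts.

\begin{lem} \label{lem:local}
Let $U \subset \R^{2n+1}$ be open, and let $\varphi_k \colon U \to \R^{2n+1}$ be contact embeddings that converge, uniformly on compact sets, to an injective $C^1$-map $\varphi$.
Then at each point of $U$, the form $\varphi^* \alpha_0$ is a non-negative multiple of $\alpha_0$.
\end{lem}

\begin{proof}
For $p = (x',y',z')$, the affine map
	\[ \tau_p (x,y,z) = (x + x', \ y + y', \ z + z' + y' \cdot x) \]
preserves $\alpha_0$, sends $0$ to $p$, and depends continuously on $p$.
To prove the claim at $p \in U$, replace $\varphi_k$ by $\tau_{\varphi_k (p)}^{-1} \circ \varphi_k \circ \tau_p$, and $\varphi$ likewise.
We may thus assume that $p = 0$ and $\varphi_k (0) = \varphi (0) = 0$.
At the origin we then have $\alpha_0 = dz$ and $\varphi^* \alpha_0 = d\zeta$, where $\zeta = z \circ \varphi$.

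Let $w = (w_1, w_2, w_3) \in \R^n \times \R^n \times \R$ be any vector with $w_3 > 0$.
The function $w_3 + w_2 \cdot x - w_1 \cdot y$ is positive near the origin.
Cutting it off, we get a smooth function $H \ge 0$ with compact support $K \subset U$, such that $0 \in K$ and, by (\ref{eq:field}), $X_H (0) = w$.
The flow $\psi_H^t$ preserves $K$.

Write $\varphi_k^* \alpha_0 = e^{g_k} \alpha_0$.
The contact vector field $(\varphi_k)_* X_H$ has compact support in the open set $\varphi_k (U)$, and we extend it by zero to $\R^{2n+1}$.
Its Hamiltonian is the extension by zero of $(e^{g_k} H) \circ \varphi_k^{-1}$, which is non-negative.
Its flow equals $\varphi_k \circ \psi_H^t \circ \varphi_k^{-1}$ on $\varphi_k (K)$, and the identity elsewhere.

Fix $t > 0$.
By Proposition~\ref{pro:intersection}, the time-$t$ map of this flow sends some point of $L$ into $F$.
That point belongs to $\varphi_k (K)$, for otherwise it would be fixed and hence lie in $L \cap F = \{ 0 \}$, whereas $0 = \varphi_k (0) \in \varphi_k (K)$.
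So there is a point $b_k \in K$ with $\varphi_k (b_k) \in L$ and $\varphi_k (\psi_H^t (b_k)) \in F$.
Let $a_t \in K$ be an accumulation point of the sequence $b_k$.
Since $\varphi_k \to \varphi$ uniformly on $K$, and $L$ and $F$ are closed,
\begin{equation} \label{eq:limit}
	\varphi (a_t) \in L \quad \text{and} \quad \varphi (\psi_H^t (a_t)) \in F.
\end{equation}

Now let $t \to 0$.
By (\ref{eq:limit}), every accumulation point $a \in K$ of the points $a_t$ satisfies $\varphi (a) \in L \cap F = \{ 0 \}$.
As $\varphi$ is injective and $K$ is compact, it follows that $a_t \to 0$.
The coordinate $z$ vanishes on $L$ and is non-negative on $F$, so (\ref{eq:limit}) also gives
	\[ 0 \le \frac{\zeta (\psi_H^t (a_t)) - \zeta (a_t)}{t} = \frac{1}{t} \int_0^t d\zeta (X_H) \big( \psi_H^s (a_t) \big) \, ds. \]
The function $d\zeta (X_H)$ is continuous, and hence the right-hand side tends to $d\zeta_0 (w)$.

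We have shown that the linear form $d\zeta_0$ is non-negative on the half-space $\{ dz > 0 \}$.
By continuity it is non-negative on the hyperplane $\{ dz = 0 \}$, and by linearity it vanishes there.
It is therefore a non-negative multiple of $dz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Let $p$ be an interior point of $M$.
By Darboux's theorem \cite[Section~2.5]{geiges}, there are charts $U$ about $p$ and $V$ about $\varphi (p)$ in which $\alpha = \alpha_0$.
Shrink $U$ so that its closure is compact and is mapped into $V$ by $\varphi$.
Then $\varphi_k (U) \subset V$ for all large $k$, and Lemma~\ref{lem:local} shows that $\varphi^* \alpha$ is a non-negative multiple of $\alpha$ at $p$.
By continuity the same holds at boundary points, if there are any.
Thus $\varphi^* \alpha = f \alpha$ for a smooth function $f \ge 0$, and $f$ has no zeros because $d\varphi$ is invertible.
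\end{proof}

We close by observing that the theorem, without the assertion about coorientations, also holds if the maps $\varphi_k$ are only assumed to preserve the distribution $\xi$, which need not be coorientable.
In the last proof, take charts in which $\xi = \ker \alpha_0$, with $U$ connected.
Along a subsequence, the maps $\varphi_k$ either all preserve or all reverse the coorientation given by $\alpha_0$.
Composing the chart on $V$ with $(x,y,z) \mapsto (x,-y,-z)$ turns the second case into the first.

\end{document}
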